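\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Local competition limits for individual-based spatially structured populations with arbitrary initial distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Invasions often start from a very small region, and individuals compete with their close neighbours. We study these two features together in the model of Champagnat and M\'el\'eard, which has reflected diffusion, mutation and a nonlinear density-dependent death rate. The population size $N$ tends to infinity while the interaction range $\delta$ tends to zero, and the initial distribution is an arbitrary finite measure. First, we show that the limit points solve the local reaction-diffusion equation when $N\delta^d\to\infty$, and a local equation with a Poisson-averaged death rate when $N\delta^d$ has a finite positive limit. Next, we identify their initial value: if mortality grows linearly with crowding, exactly the part of the initial measure carried by polar sets is lost at once. For symmetric logistic competition, this gives convergence for every initial measure and every scaling. For general death rates, we prove convergence for initial measures in the Kato class and for densities in $L^{d/2}$, $d\ge3$. Finally, examples show that convergence can fail in $L^p$ for $p<d/2$, and in $L^1$ in the plane.
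\end{abstract}

\section{Introduction}

Reaction-diffusion equations are the usual description of a population which invades a habitat while its traits evolve. They treat competition as a pointwise effect, whereas individuals compete over a positive distance. Champagnat and M\'el\'eard \cite{CM} connected the two descriptions in two steps. For a fixed interaction range $\delta$, they let the population size $N$ tend to infinity and obtained a nonlocal equation \cite[Theorem 4.2]{CM}. They then let $\delta$ tend to $0$ and obtained a local equation, provided that the initial distribution has a bounded density in position and trait \cite[Theorem 5.2]{CM}. Two questions remain. How large must $N$ be for a given $\delta$? And what is the limit when the population is introduced at a point, along a curve, or with a single trait?

The first question has been studied for Brownian populations with regular initial data. Oelschl\"ager \cite{Oe} and Flandoli, Leimbach and Olivera \cite{FLO} treated moderate interactions, with $\delta^{-d}=N^\alpha$ and $\alpha<1/2$ in the latter work. Flandoli and Huang \cite{FH} reached $\delta^{-d}\le CN$ for pairwise competition, one type of individual and a bounded initial density. Etheridge, Kurtz, Letter, Ralph and Tsui \cite{EK} obtained a simultaneous limit with nonlinear rates and Gaussian kernels, in a model where time is also rescaled. Fontbona and M\'el\'eard \cite{FM} extended the two-step procedure to cross-diffusion systems. On a lattice, reaction terms given by Poisson averages go back to Boldrighini, De Masi, Pellegrinotti and Presutti \cite{BDPP}.

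The second question is related to the scalar equation $\partial_tg=\Delta g-g^2$. Brezis and Friedman \cite{BF} showed that it has no solution starting from a Dirac mass when $d\ge2$. Baras and Pierre \cite{BP} showed that the admissible initial measures are those which do not charge polar sets; see also the reduced measures of Brezis, Marcus and Ponce \cite{BMP}. That theory concerns monotone scalar equations, and the nonlocal, trait-structured dynamics of \cite{CM} has no comparison principle. We know of no earlier result which identifies such a loss of mass in a particle system.

In this paper we treat both questions at once. We recall the model in Section~\ref{s:model}. In Section~\ref{s:constr} we embed it in a pure birth process, which gives the moment estimates that we need.

In Section~\ref{s:limit} we assume that $1/(N\delta^d)\to\e<\infty$ and describe all limit points, for an arbitrary initial measure $\xi_0$ (Theorem~\ref{t:points}). They solve the local equation of \cite{CM} when $\e=0$, and an equation with an averaged death rate when $\e>0$. If mortality grows linearly with crowding, their initial value is the restriction of $\xi_0$ to the set where the Newtonian or logarithmic potential of its spatial marginal is finite. Thus a population introduced at a point survives in dimension $1$ but not in dimension $2$. One introduced along a curve survives in dimension $2$ but not in dimension $3$.

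Section~\ref{s:conv} contains the main convergence theorem (Theorem~\ref{t:main}). For symmetric logistic competition, which is the case simulated in \cite{CM}, it puts no restriction on $\xi_0$ and leads to a description of all scalings (Corollary~\ref{c:log}). For general death rates it requires a mild integrability condition on the spatial marginal. We also extend the deterministic limit $\delta\to0$ of \cite{CM} to the same initial measures, in total variation (Theorem~\ref{t:det}).

In Section~\ref{s:ex} we show that some condition is needed for general death rates. Convergence holds for all models and all initial spatial densities in $L^p$, $p\ge1$, if and only if $p\ge d/2$ and $(d,p)\ne(2,1)$. We do not decide whether the limit is unique for logistic competition when the kernel is not symmetrizable and the initial measure fails the integrability condition.

\medskip
\noindent{\bf Notation}\\
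The habitat $\cX$ is a bounded $C^3$ domain of $\R^d$, the trait space $\cU$ is a compact subset of $\R^q$, and $\cZ=\bar\cX\times\cU$. We write $z=(x,u)$.\\
- $M_F$ is the space of finite measures on $\cZ$ with the weak topology, and $\|\cdot\|$ is the total variation norm.\\
- $\bar\gamma$ is the spatial marginal of $\gamma\in M_F$. When it has a density, we denote this density by $\bar\gamma(x)$ and write $\gamma(dx,du)=\gamma(x,du)\,dx$.\\
- $\cD$ is the space of $f\in C(\cZ)$ with two continuous derivatives in $x$ and zero normal derivative on $\partial\cX$. It is dense in $C(\cZ)$ \cite[Remark 1.1]{CM}.\\
- The horizon $T$ is fixed. Constants $C$ may depend on $T$ and on the data, but not on $N$ or $\delta$.

\section{The model}\label{s:model}

The population is represented by $\Lambda^N_t=\frac1N\sum_i\delta_{z_i(t)}$, where the sum runs over the living individuals. An individual in state $z=(x,u)$ is subject to three mechanisms.
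\begin{enumerate}
\item {\bf Migration.} Its position is a normally reflected diffusion with generator $\mathcal L=m(z)\Delta_x+b(z)\cdot\nabla_x$.
\item {\bf Births and mutations.} It produces a child in state $z$ at rate $\lambda(z)$, and a child in state $(x,v)$ at rate $M(x,u,v)dv$. We set $Bf(z)=\lambda(z)f(z)+\int_\cU f(x,v)M(x,u,v)dv$ and fix $\beta>\sup B1$.
\item {\bf Death.} It dies at rate $\mu\big(z,\int K_\delta(z,z')\Lambda^N_t(dz')\big)$, where
\[
K_\delta(z,z')=c_\delta(x)\,\delta^{-d}I\Big(\frac{x-x'}\delta\Big)W(u-u').
\]
As in \cite{CM}, the individual itself contributes to this integral.
\end{enumerate}

\noindent{\bf Hypotheses (H):}\\
{\it 1) The functions $m>0$ and $b$ are continuous on $\cZ$. For some $\alpha>0$, $m(\cdot,u)$ and $b(\cdot,u)$ are bounded in $C^{2+\alpha}(\bar\cX)$ and $C^{1+\alpha}(\bar\cX)$, uniformly in $u$.\\
2) The functions $\lambda$, $M$, $W$ and $\mu$ are continuous and nonnegative, and $\mu(z,r)$ is Lipschitz in $r\ge0$, uniformly in $z$.\\
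3) $I$ is a bounded probability density on $\R^d$. The measurable functions $c_\delta$ lie between two positive constants, and $c_\delta(x)\to1$ for each $x\in\cX$ as $\delta\to0$.}

\medskip
These are the regularity assumptions of \cite{CM}, for kernels obtained by scaling. The factor $c_\delta$ allows one to normalize the kernel near the boundary. We assume (H) throughout.

Let $P_t$ be the Feller semigroup of the migration on $\cZ$, and let $p_t(z,y)$ be the density of the position at time $t$. We use two classical facts on the Neumann problem (\cite{SU}, \cite[Chapter VI]{GM}). First, there are $C_0\ge1$ and a Gaussian convolution semigroup $G_t(x)=(c\pi t)^{-d/2}e^{-|x|^2/ct}$ on $\R^d$ such that
\begin{equation}\label{gauss}
p_t(z,y)\le C_0G_t(x-y),\qquad 0<t\le T.
\end{equation}
Second, away from $t=0$, $p$ is continuous in $(t,x,y)$ uniformly in $u$. Since the law of the diffusion depends continuously on $u$, $p$ is jointly continuous.

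We now introduce the limit equations. Let $\gamma$ be a finite measure on $\cU$. For $\e>0$, let $\Pi$ be a Poisson process on $\R^d\times\cU$ with intensity $\e^{-1}dy\,\gamma(dv)$. We set
\begin{equation}\label{mueps}
\begin{aligned}
\mu^0(z,\gamma)&=\mu\Big(z,\int W(u-v)\gamma(dv)\Big),\\
\mu^\e(z,\gamma)&=\E\,\mu\Big(z,\ \e I(0)W(0)+\e\sum_{(y,v)\in\Pi}I(y)W(u-v)\Big).
\end{aligned}
\end{equation}
The random term $\e\sum_\Pi$ has mean $\int W(u-v)\gamma(dv)$. Hence $\mu^\e(z,\gamma)\le C(1+\gamma(\cU))$, and a bound $\mu(z,r)\ge k(z)r-C$ with $k\ge0$ implies
\begin{equation}\label{lower}
\mu^\e(z,\gamma)\ge k(z)\int W(u-v)\gamma(dv)-C.
\end{equation}
If $\mu(z,\cdot)$ is $k(z)$-Lipschitz, we couple two Poisson processes through the intensity $\gamma\wedge\gamma'$ and get
\begin{equation}\label{lip}
|\mu^\e(z,\gamma)-\mu^\e(z,\gamma')|\le k(z)\int W(u-v)\,|\gamma-\gamma'|(dv).
\end{equation}
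For $\gamma\in M_F$ with a spatial density, we write $\mu^\e[\gamma](z)=\mu^\e(z,\gamma(x,\cdot))$.

A \emph{solution of $(E_\e)$} is a continuous path $(\xi_t)_{0<t\le T}$ in $M_F$ with bounded masses, whose spatial densities are bounded on $[s,T]\times\cX$ for each $s>0$, and such that
\begin{equation}\label{mild}
\la\xi_t,f\ra=\la\xi_s,P_{t-s}f\ra+\int_s^t\big\la\xi_r,(B-\mu^\e[\xi_r])P_{t-r}f\big\ra\,dr
\end{equation}
for all $0<s\le t\le T$ and $f\in C(\cZ)$. This is the mild form of
\[
\partial_tg=\Delta_x(mg)-\nabla_x\cdot(bg)+(\lambda-\mu^\e[g])g+\int_\cU M(x,v,u)g(x,v)\,dv
\]
with no flux through $\partial\cX$, and $(E_0)$ is the local equation of \cite{CM}. Taking $f=1$ gives
\begin{equation}\label{deaths}
\int_0^T\la\xi_r,\mu^\e[\xi_r]\ra\,dr\le C\sup_t\la\xi_t,1\ra .
\end{equation}
So \eqref{mild} also holds for $s=0$, with $\xi_s$ replaced by any limit point $\xi_{0+}$ of the path at time $0$. It follows that $\xi_t\to\xi_{0+}$ as $t\to0$. We call $\xi_{0+}$ the \emph{initial value} of the solution.

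\begin{lem}\label{l:lin}
Let $(\gamma_t)$ be a path in $M_F$ with bounded masses such that
\begin{equation}\label{sub}
\gamma_t\le P_t^*\gamma_0+\int_0^tP^*_{t-r}B^*\gamma_r\,dr .
\end{equation}
Then $\la\gamma_t,1\ra\le e^{\beta t}\la\gamma_0,1\ra$ and $\bar\gamma_t\le C\,G_t*\bar\gamma_0$.
\end{lem}

\begin{proof}
The first bound is Gronwall's lemma. By \eqref{gauss},
$\bar\gamma_t\le C_0G_t*\bar\gamma_0+C_0\beta\int_0^tG_{t-r}*\bar\gamma_r\,dr$.
Iterating this inequality gives the second bound, with $C=C_0e^{C_0\beta T}$.
\end{proof}

\section{Construction of the particle system and martingale properties}\label{s:constr}

From now on the range depends on $N$.

\medskip
\noindent{\bf Assumption (H1):}\\
{\it 1) $\delta=\delta_N\to0$ and $\e_N:=1/(N\delta_N^d)\to\e\in[0,\infty)$.\\
2) The initial population consists of a deterministic number of independent individuals. The measures $\xi_0^N=\E\Lambda_0^N$ converge weakly to some $\xi_0\in M_F$, and $\|\bar\xi^N_0-\bar\xi_0\|\to0$.}

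\medskip
Any $\xi_0\in M_F$ can be obtained by independent sampling. The individuals need not be identically distributed, so (H1-2) covers all the initial conditions simulated in \cite{CM}.

Let each initial individual $a$ found a Yule process, in which every member gives birth at rate $\beta$. A child is placed at the position of its parent. If the parent is in state $z$, the child is a mutant of trait $v$ with probability $M(x,u,v)dv/\beta$ and a clone with probability $\lambda(z)/\beta$. Otherwise it is a fictitious clone. All individuals migrate independently and forever. Let $\cY_a(t)$ be the family of $a$ at time $t$, and let $\cY(t)=\bigcup_a\cY_a(t)$. The families are independent.

The living population $\cA(t)\subset\cY(t)$ consists of the initial individuals and of the non-fictitious children of living parents, until they die. Deaths are triggered by independent clocks, run at the rates of Section~\ref{s:model}.

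Set $J_\delta(x)=\delta^{-d}(I(x/\delta)+I(-x/\delta))$. Then $\int J_\delta=2$, $J_\delta\le CN$ by (H1-1), and $K_\delta(z,z')\le CJ_\delta(x-x')$. For a finite family $(z_i)_{i\in\cY}$ and $\cA\subset\cY$, put
\[
S_i=1+\frac1N\sum_{j\in\cY}J_\delta(x_i-x_j),\qquad
D(\cA,f)=\frac1N\sum_{i\in\cA}f(z_i)\,\mu\Big(z_i,\frac1N\sum_{j\in\cA}K_\delta(z_i,z_j)\Big).
\]
The death rate of $i$ is at most $CS_i$. Since $\mu$ is Lipschitz and $J_\delta$ is even, we have for $\cA,\cA'\subset\cY$
\begin{equation}\label{compare}
|D(\cA,f)-D(\cA',f)|\le\frac{C\|f\|_\infty}N\sum_{j\in\cA\triangle\cA'}S_j .
\end{equation}
We write $S_i(t)$ and $D_t(f)$ for these quantities when the family is $\cY(t)$ and $\cA=\cA(t)$.

\begin{lem}\label{l:mom}
Assume (H1). For $0<t\le T$ and every measurable $\varphi\ge0$ on $\R^d$,
\begin{gather}
\E\Big[|\cY_a(t)|\sum_{j\in\cY_a(t)}\varphi(x_j(t))\ \Big|\ z_a(0)\Big]\le C\,G_t*\varphi(x_a(0)),\label{family}\\
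\E\,\frac1N\sum_{i\in\cY(t)}S_i(t)^2\le Ct^{-d}.\label{second}
\end{gather}
\end{lem}

\begin{proof}
Condition on the genealogy of the Yule process, which is independent of the motions. The ancestral line of an individual $j$ of generation $n$ changes its trait at most $n$ times. Applying \eqref{gauss} on each of the $n+1$ stretches, we see that $x_j(t)$ has a density bounded by $w_jG_t(\cdot-x_a(0))$, with $w_j=C_0^{n+1}$.

The sum $\Theta_t=\sum_{j\in\cY_a(t)}w_j$ dominates $|\cY_a(t)|$, and each $j$ increases it by $C_0w_j$ at rate $\beta$. For an integer $l\ge1$, the drift of $\Theta^l$ is therefore
$\beta\sum_j\big((\Theta+C_0w_j)^l-\Theta^l\big)\le C_l\Theta^l$.
So $\Theta_T$ has moments of all orders. The left side of \eqref{family} is at most $\E\Theta_t^2\cdot G_t*\varphi(x_a(0))$, which proves \eqref{family}.

Let $H_a(x)=\frac1N\sum_{j\in\cY_a(t)}J_\delta(x-x_j(t))$. Then $H_a(x)\le C|\cY_a(t)|$. By \eqref{family}, both $\E H_a(x)$ and $\E H_a(x)^2$ are at most $Ct^{-d/2}/N$. By independence, $\E(\sum_{a'\ne a}H_{a'}(x))^2\le Ct^{-d}$, uniformly in $x$. For $i\in\cY_a(t)$,
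\[
S_i(t)\le1+C|\cY_a(t)|+\sum_{a'\ne a}H_{a'}(x_i(t)).
\]
Conditioning on the family of $a$, we get $\E\sum_{i\in\cY_a(t)}S_i(t)^2\le Ct^{-d}$. We sum over $a$ to obtain \eqref{second}.
\end{proof}

In particular $|\cY(T)|/N$, which bounds all the masses $\la\Lambda^N_t,1\ra$, has bounded moments and variance $O(1/N)$.

\begin{lem}\label{l:mart}
Assume (H1). Let $\psi_r$, $s\le r\le t$, be a continuous function of $(r,z)$ of class $C^{1,2}$ in $(r,x)$, with zero normal derivative. Then
\[
\la\Lambda^N_t,\psi_t\ra=\la\Lambda^N_s,\psi_s\ra+\int_s^t\big\{\la\Lambda_r^N,(\partial_r+\mathcal L+B)\psi_r\ra-D_r(\psi_r)\big\}dr+Z_t,
\]
where $Z$ is a martingale with $\E Z_t^2\le C_\psi/N$. The same holds for $\psi_r=P_{t-r}f$, $f\in C(\cZ)$, with $(\partial_r+\mathcal L)\psi_r$ replaced by $0$.
\end{lem}

\begin{proof}
Along the path of each individual, $\psi_r-\int^r(\partial_r+\mathcal L)\psi$ is a bounded martingale. This follows from It\^o's formula in the first case and from the Markov property in the second. These martingales are orthogonal. We sum them over the lifetimes and compensate the births and deaths. There are at most $|\cY(T)|$ individuals, each of which is born and dies at most once. Hence $\E Z_t^2\le C_\psi N^{-2}\E|\cY(T)|$.
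\end{proof}

\section{Large population approximation for a vanishing interaction range}\label{s:limit}

We first define the part of $\xi_0$ which survives. Let
\[
\Sigma=\Big\{x\in\bar\cX:\int_0^1G_s*\bar\xi_0(x)\,ds=\infty\Big\},\qquad
\xi_0^\flat(dx,du)=\1_{\{x\notin\Sigma\}}\,\xi_0(dx,du).
\]
For $d=1$, $\Sigma$ is empty. For $d=2$ it is the set where $\int\log\frac1{|x-y|}\,\bar\xi_0(dy)=\infty$, and for $d\ge3$ the set where $\int|x-y|^{2-d}\bar\xi_0(dy)=\infty$. It is Lebesgue-null, so $\xi_0^\flat=\xi_0$ if $\bar\xi_0$ has a density. In the language of potential theory \cite{La}, $\Sigma$ is polar and $\bar\xi_0^\flat$ charges no polar set. We will not need this description.

The loss of mass occurs under the following condition.

\medskip
\noindent{\bf Assumption (H2):} {\it $W(0)>0$, and $\mu(z,r)\ge c\,r-C$ for some $c>0$.}

\begin{thm}\label{t:points}
Assume (H1). Every subsequence of $(\Lambda^N)$ has a further subsequence which converges in law in $\mathbb D([t_0,T],M_F)$ for every $t_0>0$. Almost surely, the limit $\xi$ is a solution of $(E_\e)$, and
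\[
\xi_0^\flat\le\xi_{0+}\le\xi_0 .
\]
If (H2) holds, then $\xi_{0+}=\xi_0^\flat$ almost surely.
\end{thm}

The proof uses two lemmas. The first shows that a short period of free migration makes any configuration locally Poissonian. For $f\in C(\cZ)$ and $\gamma$ with a bounded spatial density, put $F_f(\gamma)=\la\gamma,f\mu^\e[\gamma]\ra$. By \eqref{lip},
\begin{equation}\label{Flip}
|F_f(\gamma)-F_f(\gamma')|\le C\|f\|_\infty(1+\|\bar\gamma\|_\infty+\|\bar\gamma'\|_\infty)\,\|\gamma-\gamma'\|.
\end{equation}

\begin{lem}\label{l:poisson}
Assume (H1-1), and fix $h>0$, $C_1>0$ and $f\in C(\cZ)$. The map $\Lambda\mapsto F_f(P_h^*\Lambda)$ is continuous on $M_F$. Given $\Lambda=\frac1N\sum_{a\in\cA}\delta_{z_a}$, let the points migrate independently during a time $h$, and let $\hat D$ be the value of $D(\cA,f)$ at the new states $\hat z_a$. Then
\[
\sup_{\la\Lambda,1\ra\le C_1}\E\,|\hat D-F_f(P_h^*\Lambda)|\longrightarrow0\qquad\text{as }N\to\infty.
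\]
\end{lem}

\begin{proof}
Put $e_\e(w)=(1-e^{-\e w})/\e$ and $e_0(w)=w$, so that $e_\e(w)\le w$. The second argument of $\mu$ in \eqref{mueps} has Laplace transform
\begin{equation}\label{laplace}
\theta\mapsto\exp\Big(-\theta\e I(0)W(0)-\iint e_\e\big(\theta I(y)W(u-v)\big)\,dy\,\gamma(dv)\Big).
\end{equation}
This is continuous in $(u,\gamma)$, and the second moments are locally bounded. Hence $\mu^\e$ is jointly continuous. The measure $(P_h^*\Lambda)(x,\cdot)$ is the trait marginal of $p_h(z',x)\Lambda(dz')$, and so it is continuous in $(x,\Lambda)$. This proves the first assertion. By compactness, it now suffices to treat a deterministic sequence $\Lambda_N\to\Lambda$.

By \eqref{compare}, deleting the point $a$ changes $\hat D$ by at most $CS_a/N$. We have $\E S_a^2\le C_h$, because $J_\delta\le CN$ and the new positions are independent with bounded densities. The Efron--Stein inequality \cite{ES} gives $\operatorname{Var}\hat D=O(1/N)$.

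To compute the mean, let
\[
\rho_N(z)=\frac1NK_\delta(z,z)+\frac1N\sum_{a\in\cA}K_\delta(z,\hat z_a),\qquad \mu_N(z)=\E\,\mu(z,\rho_N(z)).
\]
The second moments of $\rho_N(z)$ are uniformly bounded, and each term of the sum contributes $O(1/N)$ to its mean. Conditioning on $\hat z_a$ in the term of index $a$ of $\hat D$, we obtain
\begin{equation}\label{mean}
\E\hat D=\la P_h^*\Lambda_N,f\mu_N\ra+O(1/N).
\end{equation}
Fix $x\in\cX$ and $\theta\ge0$, and let $z_N=(x,u_N)\to z$. The numbers $q_a=1-\E\exp(-\theta K_\delta(z_N,\hat z_a)/N)$ are $O(1/N)$. A change of variables gives
\[
\sum_aq_a=\int\Lambda_N(dz')\int_{\{y:\,x-\delta y\in\cX\}}p_h(z',x-\delta y)\,e_{\e_N}\big(\theta c_\delta(x)I(y)W(u_N-u')\big)\,dy .
\]
The inner integral converges uniformly in $z'$, since $p_h$ and $W$ are continuous and $I$ is integrable. Also $K_\delta(z_N,z_N)/N\to\e I(0)W(0)$. Therefore the Laplace transform of $\rho_N(z_N)$ converges to \eqref{laplace}, with $\gamma=(P_h^*\Lambda)(x,\cdot)$. Hence $\mu_N(x,\cdot)\to\mu^\e[P_h^*\Lambda](x,\cdot)$ uniformly on $\cU$. By dominated convergence in $x$, \eqref{mean} tends to $F_f(P_h^*\Lambda)$.
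\end{proof}

For a finite measure $\nu$ on $\R^d$, let
\[
\kappa_\nu(t)=\sup_{y\in\R^d}\int_0^tG_s*\nu(y)\,ds .
\]
The measure $\nu$ is in the \emph{Kato class} if $\kappa_\nu(t)\to0$ as $t\to0$ \cite{AS}. This class contains all finite measures when $d=1$, the densities in $L^p(\cX)$ for $p>d/2$, and the surface measures of smooth compact hypersurfaces. The next lemma is a standard fact of potential theory. We write $\kappa_E$ for $\kappa_\nu$ when $\nu=\1_E\bar\xi_0$.

\begin{lem}\label{l:kato}
There are compact sets $E\subset\bar\cX\setminus\Sigma$, with $\bar\xi_0(E)$ arbitrarily close to $\la\xi_0^\flat,1\ra$, such that $\kappa_E(t)\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Outside $\Sigma$, $\int_0^tG_s*\bar\xi_0\,ds$ decreases to $0$ as $t\to0$. By Egorov's theorem, the convergence is uniform on compact sets $E$ of almost full measure. Given $y\in\R^d$, let $y'$ be a nearest point of $E$. For $x\in E$ we have $|y'-x|\le2|y-x|$, hence $G_s(y-x)\le2^dG_{4s}(y'-x)$. Thus $\kappa_E(t)\le2^d\sup_E\int_0^{4t}G_s*\bar\xi_0\,ds$.
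\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:points}]
\emph{Step 1: compactness.} For $t_0\le s\le t$ and $f\in\cD$, the Cauchy--Schwarz inequality gives
\[
\int_s^t|D_r(f)|\,dr\le C\|f\|_\infty\Big((t-s)\frac{|\cY(T)|}N\Big)^{1/2}\Big(\int_{t_0}^T\frac1N\sum_{i\in\cY(r)}S_i(r)^2dr\Big)^{1/2}.
\]
By Lemmas~\ref{l:mom} and~\ref{l:mart}, the processes $\la\Lambda^N,f\ra$ are tight on $[t_0,T]$, with continuous limits. Since $\cZ$ is compact and $\cD$ is dense, the same holds for $\Lambda^N$ \cite{Ro}. A diagonal extraction gives a limit $\xi$ on $(0,T]$, with bounded masses.

We have $\Lambda_0^N\to\xi_0$ in probability. Apply Lemma~\ref{l:mart} with $s=0$ and $\psi_r=P_{t-r}f$, $f\ge0$, and drop the death term. In the limit, $\xi$ satisfies \eqref{sub} with $\gamma_0=\xi_0$. Hence, almost surely,
\begin{equation}\label{apriori}
\la\xi_t,1\ra\le e^{\beta t}\la\xi_0,1\ra,\qquad\bar\xi_t\le C\,G_t*\bar\xi_0 .
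\end{equation}

\emph{Step 2: the equation.} Fix $0<s<t\le T$, $f\in C(\cZ)$ and $h\le s/2$, and put $f_r=P_{t-r}f$. For $r\in[s,t]$, let $\hat\Lambda_r$ and $\hat D_r$ be defined as $\Lambda^N_r$ and $D_r$, with the states at time $r$ but with the set $\cA(r-h)$ in place of $\cA(r)$. An element of $\cA(r)\triangle\cA(r-h)$ was born or died during $(r-h,r]$. By \eqref{second}, the expected number of such elements is at most $C_sNh$. From \eqref{compare}, \eqref{second} and the Cauchy--Schwarz inequality, we deduce
\begin{equation}\label{replace}
\E\|\Lambda^N_r-\hat\Lambda_r\|\le C_sh,\qquad \E|D_r(f_r)-\hat D_r(f_r)|\le C_s\|f\|_\infty\sqrt h .
\end{equation}

Given the past at time $r-h$, the members of $\cA(r-h)$ migrate independently. For $C_1$ large, the event $\{|\cY(T)|\le C_1N\}$ has probability tending to $1$. By Lemma~\ref{l:poisson} and dominated convergence in $r$,
\[
\int_s^t|\hat D_r(f_r)-F_{f_r}(P_h^*\Lambda^N_{r-h})|\,dr\longrightarrow0\quad\text{in probability.}
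\]
The functional
\[
\Psi_h(\gamma)=\la\gamma_t,f\ra-\la\gamma_s,f_s\ra-\int_s^t\big\{\la\gamma_r,Bf_r\ra-F_{f_r}(P_h^*\gamma_{r-h})\big\}dr
\]
is continuous at continuous paths. So Lemma~\ref{l:mart} and \eqref{replace} yield $\E(|\Psi_h(\xi)|\wedge1)\le C_{s,f}\sqrt h$.

For each $\varphi\in C(\cZ)$, the variable $\la\hat\Lambda_r-P_h^*\Lambda^N_{r-h},\varphi\ra$ is centred with variance $O(1/N)$. The total variation norm is lower semicontinuous, so \eqref{replace} gives $\E\|\xi_r-P_h^*\xi_{r-h}\|\le C_sh$. By \eqref{apriori}, both $\xi_r$ and $P_h^*\xi_{r-h}$ have spatial densities bounded by $C_s$. We may thus use \eqref{Flip} and let $h\to0$. This proves \eqref{mild} almost surely, and by continuity it holds simultaneously for all $s$, $t$ and $f$. So $\xi$ solves $(E_\e)$. Letting $t\to0$ in \eqref{sub} gives $\xi_{0+}\le\xi_0$.

\emph{Step 3: the mass outside $\Sigma$ survives.} Let $E$ be as in Lemma~\ref{l:kato}, and let $a$ be an initial individual located at $x$. Its own family contributes $O(1)$ to the mean of $S_a(s)$. The other families are independent of $a$. By \eqref{family} and \eqref{gauss}, the probability that $a$ dies before time $t$ is therefore at most
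\[
\pi_N(x)=1\wedge C\int_0^t\big(1+G_{2s}*J_\delta*\bar\xi_0^N(x)\big)\,ds .
\]
The kernels $G_{2s}$ and $J_\delta$ are even, and $J_\delta*\bar\xi_0^N$ has bounded mass. Hence
\begin{equation}\label{killed}
\int_E\pi_N\,d\bar\xi^N_0\le\|\bar\xi_0^N-\bar\xi_0\|+\omega_E(t),\qquad\omega_E(t):=C\big(t+\kappa_E(2t)\big).
\end{equation}
Approximating $\1_E$ by continuous functions in $L^1(\bar\xi_0)$ and using (H1-2), we see that $\1_E\xi_0^N\to\1_E\xi_0$ weakly. For continuous $f\ge0$, the independent sum $\frac1N\sum_a\1_E(x_a(0))f(z_a(t))$ thus tends to $\la\1_E\xi_0,P_tf\ra$ in probability. Its living terms are part of $\la\Lambda^N_t,f\ra$, so \eqref{killed} gives
\[
\E\big(\la\1_E\xi_0,P_tf\ra-\la\xi_t,f\ra\big)^+\le\|f\|_\infty\,\omega_E(t).
\]
Letting $t\to0$, we get $\xi_{0+}\ge\1_E\xi_0$. Hence $\xi_{0+}\ge\xi_0^\flat$.

\emph{Step 4: under (H2), the mass on $\Sigma$ is lost.} We adapt the test function method of \cite{BP}. Partition $\cU$ into finitely many cells such that $W(u-v)\ge W(0)/2$ when $u$ and $v$ lie in the same cell. By the Cauchy--Schwarz inequality, $\iint W(u-v)\gamma(du)\gamma(dv)\ge c'\gamma(\cU)^2$ for some $c'>0$. Together with \eqref{lower}, \eqref{deaths} and \eqref{apriori}, this gives the deterministic bound
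\begin{equation}\label{L2}
\int_0^T\|\bar\xi_r\|_{L^2}^2\,dr\le C.
\end{equation}

Let $E'\subset\Sigma$ be compact and let $n\ge1$. The Bessel potential $(1-\Delta)^{-1}\bar\xi_0$ on $\R^d$ is lower semicontinuous. It is infinite on $\Sigma$, because its kernel has the same singularity as $\int_0^1G_s\,ds$. A sufficiently fine mollification $v$ of it thus satisfies $v\ge n$ on $E'$, and $(1-\Delta)v$ is nonnegative with integral $\la\xi_0,1\ra$. Let $\varphi=\min(v/n,1)$. Then $\varphi=1$ on $E'$, and
\[
n\|\varphi\|_{H^1}^2\le\int(v\varphi+\nabla v\cdot\nabla\varphi)=\int\varphi\,(1-\Delta)v\le\la\xi_0,1\ra .
\]
Let $Q_s$ be the Neumann heat semigroup of $\cX$, and let $\varphi_s=Q_{s+\tau}\varphi$ with $\tau>0$. Then $0\le\varphi_s\le1$, and
\[
\sup_s\|\varphi_s\|_{H^1(\cX)}^2+\int_0^T\|\Delta\varphi_s\|_{L^2(\cX)}^2\,ds\le2\|\varphi\|_{H^1}^2\le C/n .
\]
Apply Lemma~\ref{l:mart} to $1-\varphi_s$, drop the death term, take expectations and let $N\to\infty$. Since $m$ and $b$ are bounded,
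\[
\E\la\xi_t,1-\varphi_t\ra\le\la\xi_0,1-Q_\tau\varphi\ra+Ct+C\,\E\int_0^t\la\xi_s,|\Delta\varphi_s|+|\nabla\varphi_s|\ra\,ds .
\]
The last term is at most $Cn^{-1/2}$ by \eqref{L2}, and $\la\xi_t,\varphi_t\ra\le C_tn^{-1/2}$ by \eqref{apriori}. Letting $\tau\to0$ and then $n\to\infty$, we obtain $\E\la\xi_t,1\ra\le\bar\xi_0(\bar\cX\setminus E')+Ct$. Now let $E'$ exhaust $\Sigma$ in measure, and let $t\to0$. This gives $\E\la\xi_{0+},1\ra\le\la\xi_0^\flat,1\ra$. With Step 3, we conclude that $\xi_{0+}=\xi_0^\flat$.
\end{proof}

\begin{rema}
If $\mu$ is bounded, the mass which dies before time $t$ is $O(t)$ and $\xi_{0+}=\xi_0$. So a growth condition such as (H2) is needed for the loss of mass. Also, when $d\ge2$, weak convergence of $\Lambda^N_0$ cannot replace (H1-2). Indeed, any $\xi_0$ is a weak limit of finite sums of Dirac masses, and under (H2) a diagonal argument then produces the limit $0$.
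\end{rema}

\section{Convergence to the local equation}\label{s:conv}

To obtain convergence, it remains to prove uniqueness. For arbitrary initial measures we use a symmetry of the competition.

\medskip
\noindent{\bf Assumption (H3):} {\it There are continuous functions $k\ge0$ on $\cZ$ and $\theta>0$ on $\cU$ such that
\[
|\mu(z,r)-\mu(z,r')|\le k(z)|r-r'|,\qquad\mu(z,r)\ge k(z)r-C,
\]
and $\theta(u)k(x,u)W(u-v)$ is symmetric in $(u,v)$ for each $x$.}

\medskip
If $W$ is even, (H3) holds for the logistic rates $\mu_0(z)+k_1(x)k_2(u)r$ with $k_1\ge0$ and $k_2>0$, and for nonlinear rates such as $(r-1)^+$ or $\sqrt{1+r^2}$.

\begin{thm}\label{t:main}
Assume (H1), and assume that (H2) holds or that $\bar\xi_0(\Sigma)=0$. Assume also one of the following:
\begin{enumerate}
\item[(a)] $\bar\xi_0^\flat$ is in the Kato class;
\item[(b)] $d\ge3$ and $\bar\xi_0^\flat$ has a density in $L^{d/2}(\cX)$;
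\item[(c)] (H3) holds.
\end{enumerate}
Then $(E_\e)$ has a unique solution $\xi$ with initial value $\xi_0^\flat$. For all $f\in C(\cZ)$ and $t_0>0$,
\[
\sup_{t_0\le t\le T}|\la\Lambda^N_t-\xi_t,f\ra|\longrightarrow0\quad\text{in probability.}
\]
If $\bar\xi_0(\Sigma)=0$, one may take $t_0=0$.
\end{thm}

Condition (a) always holds when $d=1$. The exponent in (b) is familiar from heat equations with a quadratic source \cite{We,BC}. The cancellation used for (c) is known for finitely many species with symmetric competition; see \cite{WZ}.

\begin{proof}
By Theorem~\ref{t:points}, every limit point is a solution with initial value $\xi_0^\flat$. Let $\xi$ and $\xi'$ be two such solutions, and let $w=\xi-\xi'$. Then
\[
w_t=\int_0^tP^*_{t-r}\sigma_r\,dr,\qquad\sigma_r=B^*w_r-\mu^\e[\xi_r]\xi_r+\mu^\e[\xi'_r]\xi'_r .
\]
By \eqref{deaths}, $A(t)=\int_0^t\|\sigma_r\|dr$ is finite, and $\|w_t\|\le A(t)\to0$ as $t\to0$. Let $U_r=1+G_r*\bar\xi_0^\flat$. By Lemma~\ref{l:lin} and \eqref{lip},
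\begin{equation}\label{source}
\|\sigma_r\|\le C\la|w_r|,U_r\ra\le C\|U_r\|_{L^2(\cX)}^2 .
\end{equation}
Since $U_r$ is bounded away from $r=0$, Gronwall's lemma shows that it suffices to prove $w_t=0$ for small $t$.

\emph{Case (a).} By \eqref{gauss}, $P_{r-s}U_r\le1+C_0G_{2r-s}*\bar\xi_0^\flat$. Hence
\[
A(t)\le C\int_0^t\Big\la|\sigma_s|,\int_s^tP_{r-s}U_r\,dr\Big\ra ds\le C\big(t+\kappa_{\bar\xi_0^\flat}(2t)\big)A(t),
\]
and $A(t)=0$ for small $t$.

\emph{Case (b).} Approximating the density in $L^{d/2}$ by bounded functions shows that $r\|U_r\|_\infty\to0$ as $r\to0$. Since $d/2\ge3/2$, we also have $\|U_r\|_{L^2}^2\le\|U_r\|_{L^{3/2}}^{3/2}\|U_r\|_\infty^{1/2}\le Cr^{-1/2}$. By \eqref{source}, $A'(t)=\sup_{r\le t}r^{-1/2}\|w_r\|$ is finite and satisfies
\[
A'(t)\le CA'(t)\sup_{r\le t}r\|U_r\|_\infty .
\]
So $A'(t)=0$ for small $t$.

\emph{Case (c).} Put $\tilde\xi=(\xi+\xi')/2$ and $a_r=(\mu^\e[\xi_r]+\mu^\e[\xi'_r])/2$. On $[s,T]$ with $s>0$, $w$ solves the linear equation with bounded killing rate $a_r$ and source
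$\tilde\sigma_r=B^*w_r-(\mu^\e[\xi_r]-\mu^\e[\xi'_r])\tilde\xi_r$.
By the Feynman--Kac formula, $|w|$ is dominated by the solution with the same killing rate, initial value $|w_s|$ and source $|\tilde\sigma|$. Testing this solution against $\theta$, which is invariant under $P_t$, gives
\[
\la|w_t|,\theta\ra+\int_s^t\la|w_r|,\theta a_r\ra\,dr\le\la|w_s|,\theta\ra+\int_s^t\la|\tilde\sigma_r|,\theta\ra\,dr .
\]
Let
\[
X_r=\int_\cX\iint\theta(u)k(x,u)W(u-v)\,\tilde\xi_r(x,du)\,|w_r|(x,dv)\,dx .
\]
By \eqref{lip}, $\la|\tilde\sigma_r|,\theta\ra\le X_r+C\|w_r\|$. By \eqref{lower} and the symmetry in (H3), $\la|w_r|,\theta a_r\ra\ge X_r-C\|w_r\|$. The terms $X_r$ cancel. Gronwall's lemma gives $\|w_t\|\le C\|w_s\|$ with $C$ independent of $s$, and we let $s\to0$.

This proves uniqueness, and hence convergence on $[t_0,T]$. Suppose now that $\bar\xi_0(\Sigma)=0$, and let $f\in\cD$. Lemma~\ref{l:mart}, applied to $f$ and to $1$, gives
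\[
\limsup_N\E\sup_{t\le h}|\la\Lambda^N_t-\Lambda_0^N,f\ra|\le C_f\big(h+|\la\xi_0-\xi_h,1\ra|\big).
\]
The right side tends to $0$ with $h$, so one may take $t_0=0$.
\end{proof}

For logistic competition we obtain a complete description. Every sequence of ranges has a subsequence to which it applies.

\begin{cor}\label{c:log}
Let $\mu(z,r)=\mu_0(z)+\mu_1r$ with $\mu_1>0$, let $W$ be even, and let $I(0)W(0)>0$. Assume (H1-2) for an arbitrary $\xi_0\in M_F$, and suppose that $\delta_N\to0$ and $\e_N\to\e\in[0,\infty]$. Then $\Lambda^N$ converges in probability, uniformly on $[t_0,T]$ for each $t_0>0$.
\begin{enumerate}
\item If $\e<\infty$, the limit is the solution with initial value $\xi_0^\flat$ of the local equation in which $\mu_0$ is increased by $\e\mu_1I(0)W(0)$.
\item If $\e=\infty$, the limit is $0$.
\end{enumerate}
When $\xi_0^\flat\ne0$, the limit is the solution of $(E_0)$ starting from $\xi_0^\flat$ if and only if $N\delta_N^d\to\infty$.
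\end{cor}

\begin{proof}
Point 1 is Theorem~\ref{t:main}(c). Every death rate is at least $c\e_N$ for some $c>0$. Hence
$\E\sup_{t_0\le t\le T}\la\Lambda^N_t,1\ra\le C\,\E\la\Lambda^N_{t_0},1\ra\le Ce^{-c\e_Nt_0}$,
which gives point 2. Finally, if a path solves both $(E_0)$ and $(E_\e)$ with $0<\e<\infty$, then taking $f=1$ in \eqref{mild} shows that it vanishes.
\end{proof}

We turn to the second limit of \cite{CM}. Let $\xi^\delta$ be the solution of the nonlocal equation starting from $\xi_0$, given by \cite[Theorem 4.2]{CM}. It satisfies \eqref{mild} for $s\ge0$, and the corresponding weak form, with $\mu^\e[\xi_r]$ replaced by
\[
V_r^\delta(z)=\mu(z,\rho_r^\delta(z)),\qquad\rho^\delta_r(z)=\int K_\delta(z,z')\,\xi^\delta_r(dz').
\]
The next result replaces the bounded initial density of \cite[Theorem 5.2]{CM} by the initial measures of Theorem~\ref{t:main}.

\begin{thm}\label{t:det}
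Let $\mu$, $W$ and $\xi_0$ be as in Theorem~\ref{t:main}, and let $\xi$ be the solution of $(E_0)$ with initial value $\xi_0^\flat$. Then $\sup_{t_0\le t\le T}\|\xi^\delta_t-\xi_t\|\to0$ as $\delta\to0$, for each $t_0>0$. If $\bar\xi_0(\Sigma)=0$, one may take $t_0=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:lin}, $\bar\xi^\delta_r\le CG_r*\bar\xi_0$ and $V_r^\delta\le C(1+J_\delta*G_r*\bar\xi_0)$. So for $r\ge s>0$ and $h\le s/2$, the measure $|\xi_r^\delta-P_h^*\xi^\delta_{r-h}|$ has a spatial density bounded by $C_sh$. In particular the paths $\xi^\delta$ are equicontinuous away from time $0$. Let $\xi'$ be their limit along a sequence $\delta\to0$. It satisfies the same bound.

Since $p_h$ is continuous, $\int K_\delta(z,\cdot)\,dP_h^*\xi^\delta_{r-h}$ converges to the continuous function $\int W(u-v)(P_h^*\xi'_{r-h})(x,dv)$, for each $x\in\cX$ and uniformly in $u$. Letting $h\to0$, we see that $\rho_r^\delta$ converges in the same sense to a continuous version of $\int W(u-v)\xi'_r(x,dv)$. With this version,
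\begin{equation}\label{Vconv}
\sup_u|V_r^\delta-\mu^0[\xi_r']|(x,u)\longrightarrow0\quad\text{for }x\in\cX,\text{ boundedly for }r\ge s.
\end{equation}
Hence $\xi'$ solves $(E_0)$.

Let $E$ be as in Lemma~\ref{l:kato}. By the Feynman--Kac formula, $\xi_s^\delta$ dominates the image of $\1_E\xi_0$ under the migration killed at rate $V^\delta$. As in \eqref{killed}, this image differs from $P_s^*(\1_E\xi_0)$ by a mass at most $\omega_E(s)$. Therefore $\xi'_{0+}\ge\xi_0^\flat$, and
\begin{equation}\label{layer}
\|\xi_s^\delta-P_s^*(\1_E\xi_0)\|\le\la\xi^\delta_s,1\ra-\bar\xi_0(E)+2\omega_E(s).
\end{equation}
We have $\xi'_{0+}\le\xi_0$ by \eqref{sub}. Step 4 of the proof of Theorem~\ref{t:points} applies to $\xi^\delta$, with the weak form in place of Lemma~\ref{l:mart}. Hence $\xi'_{0+}=\xi_0^\flat$ and $\xi'=\xi$.

By lower semicontinuity, \eqref{layer} also holds for $\xi$. So
\[
\limsup_{\delta\to0}\|\xi_s^\delta-\xi_s\|\le2\big(e^{\beta s}\la\xi_0^\flat,1\ra-\bar\xi_0(E)+2\omega_E(s)\big),
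\]
which is arbitrarily small for a suitable choice of $E$ and then of $s$. Since $V^\delta\ge0$, we have for $t\ge s$
\[
\|\xi^\delta_t-\xi_t\|\le e^{\beta T}\Big(\|\xi_s^\delta-\xi_s\|+\int_s^T\la\xi_r,|V_r^\delta-\mu^0[\xi_r]|\ra\,dr\Big).
\]
The integral tends to $0$ by \eqref{Vconv}. If $\bar\xi_0(\Sigma)=0$, then \eqref{layer} and the bound $\la\xi^\delta_t,1\ra\le e^{\beta t}\la\xi_0,1\ra$ also control the times $t\le s$.
\end{proof}

\section{Examples of non-convergence}\label{s:ex}

One might hope that (H2) makes conditions (a)--(c) unnecessary. This is false in every dimension $d\ge2$. Non-uniqueness below the critical exponent is known for heat equations with a superlinear source (see \cite{GHLL} and its references). In the examples below the reaction only removes mass.

\begin{thm}\label{t:ex}
Let $d\ge2$, $\delta_N\to0$ and $N\delta_N^d\to\infty$. There are a ball $\cX$, coefficients satisfying (H) and (H2), and initial conditions satisfying (H1-2), with the following properties.
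\begin{enumerate}
\item $\bar\xi_0$ has a density $g_0\in L^1$. If $d\ge3$, then $g_0\in L^p$ for every $1\le p<d/2$.
\item $(\Lambda^N)$ does not converge in law, and $(E_0)$ has several solutions with initial value $\xi_0$.
\end{enumerate}
\end{thm}

We take $m=W=1$ and $b=\lambda=M=0$, and give all individuals the same trait. With $\chi(s)=(1-|s|)^+$, the death rate is
\begin{equation}\label{ridge}
\mu(x,r)=c_0r+A\,R(x)\,\chi\Big(\frac{r/R(x)-1}\eta\Big),\qquad\mu(0,r)=c_0r .
\end{equation}
Here $c_0,A>0$ and $0<\eta\le1/8$. The function $R$ is positive and continuous on $\bar\cX\setminus\{0\}$, and tends to infinity at $0$. The second term is a narrow peak of mortality around the density $R(x)$. This rate satisfies (H) and (H2). Equation $(E_0)$ becomes
\begin{equation}\label{scalar}
\partial_tg=\Delta g-g\,\mu(x,g),\qquad\partial_ng=0,
\end{equation}
and bounded solutions obey the comparison principle.

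We will construct two sequences of bounded nonnegative data $g_{0,j}^\pm$, both converging to $g_0$ in $L^1$. Their solutions $g_j^\pm$ will satisfy
\begin{equation}\label{gap}
\limsup_j\int g_j^-(t_1)\varphi\,dx<\liminf_j\int g_j^+(t_1)\varphi\,dx
\end{equation}
for some small $t_1>0$ and some continuous $\varphi\ge0$.

This proves the theorem. Indeed, for fixed $j$, sample $\lfloor N\int g^\pm_{0,j}\rfloor$ independent individuals with density proportional to $g^\pm_{0,j}$. By Theorem~\ref{t:main}(a), $\Lambda^N$ converges to $g_j^\pm$. Now let $j=j(N)$ tend to infinity slowly enough, and choose the sign according to the parity of $N$. Then (H1-2) holds, and \eqref{gap} separates the limit points along even and odd $N$. By Theorem~\ref{t:points}, all of them solve $(E_0)$ with initial value $\xi_0$.

\subsection{Example 1. Dimension at least three}

Let $\cX$ be the unit ball and let $c_0=1/2$. Put $a=2d+8$, $q=|x|^2+at$ and $h=(x_1^2+t)/q^2\le1/q$. A direct computation gives
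\begin{equation}\label{hsub}
(\Delta-\partial_t)h=q^{-2}+16t\,q^{-3}+24|x|^2(x_1^2+t)\,q^{-4}\ge h^2 .
\end{equation}
For $\sigma\in[1,2]$, set
\[
R_0(x)=\sigma\,\frac{2x_1^2+|x|^2/(16a)}{|x|^4},\qquad\zeta=\frac h{R_0}.
\]
The function $\zeta$ depends only on $y=x/\sqrt t$, and it tends to $0$ as $y\to0$. We have $\zeta\le1/2$ when $|y|^2\ge32a$, and $\zeta\ge2$ when $y_1=0$ and $|y|^2=a$. So $\{\zeta\ge3/4\}$ is a compact subset of $\R^d\setminus\{0\}$. By Sard's theorem, we can choose $\sigma$ such that $1$ is a regular value of $\zeta$.

Let $R=R_0+L((|x|-\frac12)^+)^3$, with $L$ so large that $\partial_nR\ge0$ on $\partial\cX$. By homogeneity, we can choose $A$ such that $\Delta R\le AR^2$ on $\bar\cX\setminus\{0\}$. Then $R$ is a supersolution of \eqref{scalar} away from $0$, whatever the value of $\eta$. We take $g_0=R$ and $g^-_{0,j}=\min(R,j)$. Since $g_j^-\le j<R$ near $0$, comparison gives $g_j^-(t)\le R$ for all $t$.

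We now build a subsolution which crosses $R$. For $k>0$, define $\Phi$ by $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi''=k\1_{[1-2\eta,1+2\eta]}$. Let $\underline g=R_0\Phi(\zeta)$, for $t\le t_0=1/(128a)$. Almost everywhere,
\begin{equation}\label{kink}
(\Delta-\partial_t)\underline g=\Phi'(\zeta)(\Delta-\partial_t)h+\big(\Phi(\zeta)-\zeta\Phi'(\zeta)\big)\Delta R_0+R_0\Phi''(\zeta)|\nabla\zeta|^2 .
\end{equation}

Where $\zeta<1-2\eta$, we have $\underline g=h<(1-\eta)R$. The peak in \eqref{ridge} vanishes there, and \eqref{hsub} is the required inequality. This region contains $\{|x|\ge1/2\}$. On $\partial\cX$ we have $q\le2$, so $\partial_n\underline g=2q^{-3}(x_1^2q-2x_1^2-2t)\le0$.

In the remaining region, $R=R_0$ and $y$ stays in the compact set $\{\zeta\ge3/4\}$. After multiplication by $t^2$, all terms depend only on $y$, so we may compute at $t=1$. The peak contributes at most $2AR_0^2$ to $\underline g\,\mu(x,\underline g)$, and only where $|\zeta-1|<2\eta$. Since $1$ is a regular value, we can fix $k$, independently of small $\eta$, such that the last term of \eqref{kink} exceeds $2AR_0^2$ there. Next, $\Phi'\ge1$ and $|\Phi(\zeta)-\zeta|+|\Phi(\zeta)-\zeta\Phi'(\zeta)|\le Ck\eta$. So the sum of the first two terms of \eqref{kink} is at least $h^2-Ck\eta$. Since $h$ is bounded below on this set, the sum exceeds $\underline g^2/2$ for small $\eta$. Thus $\underline g$ is a subsolution of \eqref{scalar}.

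Let $g_{0,j}^+=\max(g^-_{0,j},\underline g(1/j))$. We have $\underline g\le CR$, and $\underline g(s,x)\le R(x)/2$ for fixed $x\ne0$ and small $s$. So $g^+_{0,j}\to g_0$ in $L^1$. By comparison, $g_j^+(t)\ge\underline g(t+1/j)$. For $t_1\le t_0/2$, we have $\underline g(t_1,x)\ge2R(x)$ when $x_1=0$ and $|x|^2=at_1$. This gives \eqref{gap}.

\subsection{Example 2. Dimension two}

In the plane, the mass near the origin evolves on a logarithmic time scale. Let $\cX=\{|x|<1/2\}$, and put $\ell(s)=\log(1/s)$, $\Gamma(y)=e^{-|y|^2/4}/4\pi$ and $c_1=\pi e$. The function $c_1|y|^2\Gamma(y)$ has maximum $1$, attained on the circle $|y|=2$. We take
\[
g_0(x)=\frac{3c_1}{\pi|x|^2\ell(|x|^2)^2},\qquad R(x)=L+\frac1{|x|^2\ell(|x|^2)} .
\]
The mass of $g_0$ in $\{|x|^2\le s\}$ is $3c_1/\ell(s)$.

Let $Q_t$ be the Neumann heat semigroup, let $t\le1/4$, and write $y=x/\sqrt t$. We use \eqref{gauss} and split $g_0$ at the radius $\sqrt t$, or at the radius $|x|/2$. This gives
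\[
Q_tg_0(x)\le\frac C{t\ell(t)},\qquad Q_tg_0(x)\le\frac C{|x|^2\ell(|x|^2)}\Big(\frac1{|y|^2}+\frac1{\ell(|x|^2)}\Big).
\]
Note that $\ell(t)=\ell(|x|^2)+\log|y|^2$. Using the first bound for $|y|\le1$ and the second for $|y|\ge1$, we can fix $L$, $Y$ and $C_1$ such that
\begin{equation}\label{far}
Q_tg_0\le\frac{C_1(1+|y|)^{-3/2}}{t\ell(t)},\qquad\text{and}\qquad Q_tg_0\le\frac R2\ \text{ unless }\ \frac1Y\le|y|\le Y .
\end{equation}

For a continuous function $a$ on $\R^2$ with $0\le a(y)\le C(1+|y|)^{-3}$, define
\[
g^a(t)=Q_tg_0-\int_0^tQ_{t-s}\Big[\frac{a(\cdot/\sqrt s)}{(s\ell(s))^2}\Big]ds .
\]
Then $g^a(t)$ is bounded for $t>0$, $g^a(t)\le Q_tg_0$, and $g^a(t)\to g_0$ in $L^1$ as $t\to0$. We claim that, locally uniformly in $y$,
\begin{equation}\label{profile}
t\ell(t)\,g^a(t,\sqrt t\,y)\longrightarrow c\,\Gamma(y)\quad\text{as }t\to0,\qquad c=3c_1-\int a .
\end{equation}
To see this, fix a small $\tau>0$. The part of $g_0$ in $\{|x|^2>\tau t\}$ and the source at times $s>\tau t$ contribute $O_\tau(t^{-1}\ell(t)^{-2})$ to $g^a(t)$. The remaining parts have masses $(3c_1+o(1))/\ell(t)$ and $(\int a+o(1))/\ell(t)$. Except for a fraction $O(\tau^{1/4})$, they lie in $\{|x|\le\tau^{1/4}\sqrt t\}$. In the variable $y$, the Neumann kernel converges locally uniformly to the heat kernel of the plane. Letting $t\to0$ and then $\tau\to0$ gives \eqref{profile}.

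Extend $r\mu(x,r)$ by $0$ for $r<0$. If $c>0$, then by \eqref{profile} the rescaled absorption $(t\ell(t))^2g^a\mu(x,g^a)$ converges, locally uniformly in $y\ne0$, to
\[
H_c(y)=c_0c^2\Gamma(y)^2+\frac{A\,c\,\Gamma(y)}{|y|^2}\,\chi\Big(\frac{c|y|^2\Gamma(y)-1}\eta\Big).
\]
The function $c|y|^2\Gamma$ is tangent to the level $1$ for $c=c_1$, and crosses it transversally for $c=2c_1$. Hence, for small $\eta$,
\[
\int H_{c_1}\ge\frac{A\sqrt\eta}C,\qquad\int H_{2c_1}\le C(c_0+A\eta).
\]
Take $A=\eta^{-3/4}$, with $\eta$ and $c_0$ small. The first integral is then large and the second is small. So we can choose:
\begin{itemize}
\item $a_-$ with compact support in $\R^2\setminus\{0\}$, such that $a_-<H_{c_1}$ and $\int a_-=2c_1$;
\item $a_+=H_{2c_1}+c'(1+|y|)^{-3}$ with $c'\ge c_0C_1^2$, such that $\int a_+=c_1$.
\end{itemize}
The corresponding constants in \eqref{profile} are $c_1$ and $2c_1$.

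For small times, the source of $g^{a_-}$ is thus at most its absorption, and $g^{a_-}$ is a supersolution of \eqref{scalar}. It is positive on the support of its source, and hence nonnegative by the maximum principle. The source of $g^{a_+}$ is at least its absorption: this follows from the convergence above when $1/Y\le|y|\le Y$, and from \eqref{far} elsewhere. So $g^{a_+}$ is a subsolution for small times.

Take $g^-_{0,j}=g^{a_-}(1/j)$ and $g^+_{0,j}=\max(g^{a_+}(1/j),0)$. By comparison, $g_j^-(t)\le g^{a_-}(t+1/j)$ and $g_j^+(t)\ge g^{a_+}(t+1/j)$. By \eqref{profile}, $g^{a_+}(t_1,0)>g^{a_-}(t_1,0)$ for small $t_1$. This gives \eqref{gap} and completes the proof of Theorem~\ref{t:ex}. \qed

\end{document}
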